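# SHARP BOUNDS FOR THE MODULE OF A DEGENERATING CONDENSER AND THE RESULTING ASYMPTOTICS

Claude

*Autonomous unpublished manuscript*

*Dubinin's asymptotic formula for the module of a generalized condenser is strengthened to a two-sided inequality. The plates are arbitrary compact sets of positive capacity lying in disjoint simply connected domains. The constants depend neither on the number of plates nor on the underlying open set. For every value of the parameter measuring the size of the plates, the inequality gives the exact range of the remainder in the energy. Consequences include the sharp asymptotics of the largest relative error in the module and an expansion in which all logarithmic terms are summed. Bibliography: 13 titles.*

Let $B$ be an open subset of the Riemann sphere whose complement has positive capacity. Denote by $g(z,\zeta)$ its Green function, taken to be zero for points in different components, and by $r(B,z)$ the inner radius at $z$ of the component containing $z$. Ground the complement of $B$, and assign potentials $\delta_l\ne0$ to the closed disks of radii $\mu_lr^{\nu_l}$ about distinct points $z_1,\dots,z_m\in B$, where $\mu_l,\nu_l>0$. Dubinin [1, Theorem 1] proved that, as $r\to0$, the module of this condenser satisfies

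$$|C(r)|=-\frac{\nu}{2\pi}\log r+\frac{\nu^2}{2\pi}\Big\{\sum_l\frac{\delta_l^2}{\nu_l^2}\log\frac{r(B,z_l)}{\mu_l}+\sum_{j\ne l}\frac{\delta_j\delta_l}{\nu_j\nu_l}g(z_j,z_l)\Big\}+o(1),\tag{1}$$

where $\nu=(\sum\delta_l^2/\nu_l)^{-1}$. Later work treated more general condensers [2], noncircular plates [3], the third term and variable potentials [4], and variable domains [5]. The idea of summing all logarithmic terms in such problems goes back to Ward, Henshaw, and Keller [6]. Expansions with a power remainder are known for a fixed number of smooth holes of fixed shapes (see [7]). Maz'ya and Movchan [8] obtained estimates, with unspecified constants, for many holes in space.

These results concern the order of the remainder. Here we determine its exact range. We assume only that each plate lies in the part $|w|\le t<1$ of its own conformal disk and that these disks are disjoint. In §1, we bound the difference between the energy of the condenser and the corresponding form built from Green functions. The main tool is an inequality for the moments of a signed measure. In §2, we show that the bounds are best possible for every $t\in(0,1)$. In §3, we return to the module. We find that its largest relative error is asymptotic to $t\sqrt{2/\log(1/t)}$, and we recover (1) with all subsequent logarithmic terms. Our bound for circular plates is an analog of the security-sphere bounds in the theory of composites, and the packing used in §2 is borrowed from the Hashin–Shtrikman assemblage (see [9]).

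## §1. A two-sided estimate

Let $E_1,\dots,E_m\subset B$ be disjoint compact sets of positive capacity, and let $\delta\in\mathbf R^m\setminus\{0\}$. A Lipschitz function on the sphere is *admissible* if it vanishes near the complement of $B$ and equals $\delta_l$ on $E_l$ for each $l$. The module $|C|$ of the condenser is the reciprocal of the infimum of $\iint|\nabla v|^2dxdy$ over admissible $v$.

By a *charge* we mean a real measure with compact support whose total variation has finite energy. Let $\mathcal H(B)$ be the completion of $C_0^\infty(B)$ in the norm given by $\|v\|^2=\frac1{2\pi}\iint|\nabla v|^2dxdy$. Its elements are taken quasicontinuous, and "q.e." means outside a set of zero capacity.

We use the following standard facts [10, 11]. Charges vanish on sets of zero capacity. The Green potential $u_\sigma=\int g(\cdot,\zeta)\,d\sigma(\zeta)$ of a charge belongs to $\mathcal H(B)$, and

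$$(u_\sigma,v)=\int v\,d\sigma,\qquad v\in\mathcal H(B).\tag{2}$$

An element of $\mathcal H(B)$ vanishing q.e. on a compact set $E\subset B$ is a limit of functions in $C_0^\infty(B\setminus E)$.

Write $G_B(\sigma)=\|u_\sigma\|^2$ for the Green energy. For $q\in\mathbf R^m$, the *energy of the condenser* is

$$P(q)=\inf\Big\{G_B(\sigma):\ \sigma\text{ is a charge on }\bigcup E_l,\ \ \sigma(E_l)=q_l,\ l=1,\dots,m\Big\}.$$

It determines the module by the classical Thomson principle, whose proof we recall.

**Lemma 1.** *We have* $2\pi|C|=\inf\{P(q):\langle q,\delta\rangle=1\}$.

*Proof.* Let $\Pi$ be the orthogonal projection onto the closed span of the potentials of charges on $E=\bigcup E_l$. By (2), all admissible functions $v$ have the same projection $\Pi v$. Also by (2), $v-\Pi v$ vanishes q.e. on $E$, so $\Pi v$ is a limit of admissible functions. Therefore

$$\frac1{2\pi|C|}=\|\Pi v\|^2=\sup_\sigma\frac{(\sum\delta_l\sigma(E_l))^2}{G_B(\sigma)},$$

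which is the assertion. ∎

Let $U=\{|w|<1\}$. For a charge $\sigma$ in $U$ and $k\ge0$, put $\hat\sigma(k)=\int w^kd\sigma$ and $\hat\sigma(-k)=\overline{\hat\sigma(k)}$. Define

$$I(\sigma)=\iint\log\frac1{|w-y|}\,d\sigma d\sigma,\qquad s(\sigma)=\iint\log\frac1{|1-w\bar y|}\,d\sigma d\sigma=\sum_{k\ge1}\frac{|\hat\sigma(k)|^2}k.$$

Then

$$I(\sigma)=G_U(\sigma)+s(\sigma)\ge s(\sigma)\ge0.\tag{3}$$

In the next two lemmas, $E\subset U$ is a compact set of positive logarithmic capacity, $\omega$ is its equilibrium measure, and $L=I(\omega)=\log(1/\operatorname{cap}E)>0$. Further, $\sigma$ is a charge on $E$ of total mass $q$, and we put $\eta=\sigma-q\omega$ and $b_k=|\hat\sigma(k)|^2$. By Frostman's theorem, the logarithmic potential of $\omega$ is at most $L$ everywhere and equals $L$ q.e. on $E$. Hence

$$I(\sigma)=q^2L+I(\eta).\tag{4}$$

**Lemma 2.** *For every integer $j$,*

$$Lb_j\le G_U(\sigma)+\sum_{k\in\mathbf Z,\ k\ne j}\frac{b_k}{2|k-j|}.\tag{5}$$

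*Proof.* Let $\gamma$ be the Green potential of $\omega$ in $U$, and let

$$p(w)=L+\int\log|1-w\bar y|\,d\omega(y).$$

Frostman's theorem gives $0<\gamma\le p$ in $U$ and $\gamma=p$ q.e. on $E$. The function $p$ is harmonic near $\overline U$. It is also positive on $\partial U$, where it coincides with the Green function of the exterior of $E$ with pole at infinity.

Let $f$ be the complex harmonic function in $U$ with boundary values $w^jp(w)$, and put $\phi=f/p$. Then $\phi$ is smooth on $\overline U$, $|\phi|=1$ on $\partial U$, and $\operatorname{div}(p^2\nabla\phi)=0$. It follows that $\Delta(p|\phi|^2)=2p|\nabla\phi|^2$. Thus $p(1-|\phi|^2)$ is the Green potential of $\pi^{-1}p|\nabla\phi|^2dxdy$, and

$$\int\gamma(1-|\phi|^2)\,d\omega=\int p(1-|\phi|^2)\,d\omega=\frac1\pi\iint_U\gamma p|\nabla\phi|^2dxdy\ge\frac1{2\pi}\iint_U\gamma^2|\nabla\phi|^2dxdy.$$

Since $|\nabla(\gamma\phi)|^2=\gamma^2|\nabla\phi|^2+\nabla\gamma\cdot\nabla(\gamma|\phi|^2)$, relation (2) yields

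$$\|\gamma\phi\|^2=\frac1{2\pi}\iint_U\gamma^2|\nabla\phi|^2dxdy+\int\gamma|\phi|^2d\omega\le\int\gamma\,d\omega=G_U(\omega).$$

We have $f=\gamma\phi$ q.e. on $E$, so $|\int f\,d\sigma|^2\le G_U(\omega)G_U(\sigma)$.

On the other hand, $p=L-\sum_{k\ne0}\overline{\hat\omega(k)}\,w^k/(2|k|)$ on $\partial U$. Multiplying by $w^j$, extending harmonically, and integrating, we find

$$L\hat\sigma(j)=\int f\,d\sigma+\sum_{k\ne0}\frac{\overline{\hat\omega(k)}\,\hat\sigma(j+k)}{2|k|}.$$

The Cauchy–Schwarz inequality now gives

$$L^2b_j\le\big(G_U(\omega)+s(\omega)\big)\Big(G_U(\sigma)+\sum_{k\ne0}\frac{b_{j+k}}{2|k|}\Big).$$

The first factor equals $L$ by (3), and (5) follows. ∎

Put $\tau(t)=\log\dfrac1{1-t^2}$. The next estimate is obvious for positive measures, but we need it for signed ones.

**Lemma 3.** *If $E\subset\{|w|\le t\}$, $0<t<1$, then*

$$s(\sigma)\le q^2\tau(t)+t^2I(\eta).\tag{6}$$

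*Proof.* We first prove, for any $E\subset U$, an inequality similar in form to Milin's lemma (see [12]):

$$X_n:=\sum_{k=1}^n\frac{b_k-q^2}k\le I(\eta),\qquad n\ge1.\tag{7}$$

For $q=0$, this follows from (3), so we may take $q=1$. Put $J=I(\eta)\ge0$, $X_0=H_0=0$, and $H_n=\sum_{k=1}^n1/k$. By (3) and (4), $X_n\le J+L-H_n$. Hence the sequence $(X_k)_{k\ge0}$ attains its maximum at some index $n$.

Suppose that $X_n>J$. Then $n\ge1$ and $L>H_n$. Sum (5) over $|j|\le n$ and substitute $G_U(\sigma)=J+L-\sum_{k\ge1}b_k/k$. With

$$c_k=\sum_{|j|\le n,\ j\ne k}\frac1{2|k-j|},\qquad c_0=H_n,$$

we obtain

$$\sum_{k\ge1}Z_k\frac{b_k}k\le(2n+1)J+2nL+H_n,\tag{8}$$

where

$$Z_k=2n+1+2k(L-c_k)=2n+1+k(2L-H_{n-k}-H_{n+k}),\qquad 0\le k\le n,$$

$$Z_k=2n+1-2kc_k=-\sum_{j=1}^n\frac{2j^2}{k^2-j^2},\qquad k>n.$$

As $M\to\infty$,

$$\sum_{|k|\le M}c_k=\frac12\sum_{|j|\le n}(H_{M-j}+H_{M+j})=(2n+1)H_M+o(1).$$

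Therefore $\sum_{k\ge1}Z_k/k=2nL+H_n$, and (8) becomes

$$\sum_{k\ge1}Z_k(X_k-X_{k-1})\le(2n+1)J.$$

Since $Z_k=O(k^{-2})$ and $X_k=O(\log k)$, summation by parts transforms the left-hand side into

$$(2n+1)X_n+\sum_{k=1}^n(Z_k-Z_{k-1})(X_n-X_{k-1})+\sum_{k>n}(Z_{k+1}-Z_k)(X_n-X_k).$$

The quantity $2L-H_{n-k}-H_{n+k}$ is positive at $k=0$ and increases with $k$. Thus $Z_k$ increases for $0\le k\le n$. It also increases for $k>n$. By the maximality of $X_n$, both sums are nonnegative. Hence $X_n\le J$, a contradiction. This proves (7).

Now let $t<\rho<1$, and apply (7) after the dilation $w\mapsto w/\rho$. The dilation preserves $I(\eta)$, because $\eta$ has zero mass. If $X_n'$ denotes the new partial sums, then

$$s(\sigma)-q^2\tau(\rho)=\sum_{n\ge1}(\rho^{2n}-\rho^{2n+2})X_n'\le\rho^2I(\eta).$$

Letting $\rho\to t$ gives (6). ∎

We return to the condenser. Suppose that there are pairwise disjoint domains $D_l\subset B$ and conformal maps $\varphi_l$ of $D_l$ onto $U$ such that

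$$E_l\subset D_l,\qquad\varphi_l(E_l)\subset\{|w|\le t_l\},\qquad 0<t_l\le t<1.$$

We call these data a *configuration*, and we call the plates *circular* if $\varphi_l(E_l)=\{|w|\le t_l\}$ for all $l$. Put $z_l=\varphi_l^{-1}(0)$ and $L_l=\log(1/\operatorname{cap}\varphi_l(E_l))$, and introduce the quadratic forms

$$N(q)=\sum_lq_l^2\log\frac{r(B,z_l)}{r(D_l,z_l)}+\sum_{j\ne l}q_jq_l\,g(z_j,z_l),$$

$$A(q)=N(q)+\sum_lL_lq_l^2,\qquad T(q)=\sum_l\tau(t_l)q_l^2.$$

The form $N$ is nonnegative by Nehari's inequality [13], which is also recovered below. If each $D_l$ is a round disk centered at $z_l$, then the radii cancel in $A$:

$$A(q)=\sum_lq_l^2\log\frac{r(B,z_l)}{\operatorname{cap}E_l}+\sum_{j\ne l}q_jq_l\,g(z_j,z_l).\tag{9}$$

For $z_l=\infty$, all local notions refer to the coordinate $1/z$.

**Theorem 1.** *Let $a_0=2t^2/(1+t^2)$. For every configuration, every $q\in\mathbf R^m$, and every $a\in[a_0,1]$,*

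$$-aN(q)-\Big(\frac2a-1\Big)T(q)\le P(q)-A(q)\le T(q)+2\sqrt{2N(q)T(q)}.\tag{10}$$

*If the plates are circular, then*

$$-a_0N(q)\le P(q)-A(q)\le0.\tag{11}$$

*Proof.* Let $D=\bigcup D_l$, and extend its Green function $g_D$ by zero. For a charge $\sigma$ in $D$, put

$$K\sigma=\int\big(g(\cdot,\zeta)-g_D(\cdot,\zeta)\big)\,d\sigma(\zeta).$$

This function belongs to $\mathcal H(B)$ and is harmonic in $D$. If $v\in\mathcal H(B)$ is harmonic in $D$, then $v$ is orthogonal to $\mathcal H(D)$, so $(K\sigma,v)=\int v\,d\sigma$. In particular,

$$G_B(\sigma)=G_D(\sigma)+\|K\sigma\|^2.$$

Consider the function

$$h=\sum_lq_l\big(g(\cdot,z_l)-g_D(\cdot,z_l)\big).$$

By the mean value property, $h=K\sigma^0$, where $\sigma^0$ spreads the mass $q_l$ over the curve $|\varphi_l|=1/2$ uniformly in $\arg\varphi_l$. Therefore $\|h\|^2=\sum q_lh(z_l)=N(q)$.

Let $\sigma$ be a charge on $\bigcup E_l$ with $\sigma(E_l)=q_l$, and let $\sigma_l$ be the image of $\sigma|_{E_l}$ under $\varphi_l$. Write $\sigma_l=q_l\omega_l+\eta_l$, where $\omega_l$ is the equilibrium measure of $\varphi_l(E_l)$. Put $S=\sum s(\sigma_l)$ and $e=K\sigma-h$. For $v$ as above,

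$$(e,v)=\sum_l\int_{E_l}(v-v(z_l))\,d\sigma.\tag{12}$$

If $v\circ\varphi_l^{-1}=v(z_l)+\operatorname{Re}\sum_{k\ge1}v_kw^k$, then $D_l$ contributes $\frac12\sum k|v_k|^2$ to $\|v\|^2$. The $l$th term in (12) is at most $(s(\sigma_l)\sum k|v_k|^2)^{1/2}$ in absolute value. Taking $v=e$, we obtain the Grunsky-type estimate

$$\|e\|^2\le2S.\tag{13}$$

By conformal invariance, $G_D(\sigma)=\sum G_U(\sigma_l)$. Together with (3) and (4), this gives the identity

$$G_B(\sigma)-A(q)=\sum_lI(\eta_l)-S+2(h,e)+\|e\|^2.\tag{14}$$

Choose all $\eta_l=0$. Then (13) and (14) imply

$$P(q)-A(q)\le S_0+2\sqrt{2N(q)S_0},\qquad S_0=\sum_lq_l^2s(\omega_l).\tag{15}$$

Since $|\hat\omega_l(k)|\le t_l^k$, we have $S_0\le T(q)$. This proves the upper bound in (10).

For arbitrary $\sigma$, use $2(h,e)\ge-aN(q)-\|e\|^2/a$. As $a\le1$, relations (13) and (14) give

$$G_B(\sigma)-A(q)\ge\sum_lI(\eta_l)-aN(q)-\Big(\frac2a-1\Big)S.\tag{16}$$

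By Lemma 3, $S\le T(q)+t^2\sum I(\eta_l)$. The condition $a\ge a_0$ is equivalent to $(2/a-1)t^2\le1$, so the lower bound in (10) follows.

For circular plates, $\hat\omega_l(k)=0$ for $k\ge1$. Then $S_0=0$ and $S=\sum s(\eta_l)\le t^2\sum I(\eta_l)$. Thus (15) and (16), with $a=a_0$, give (11). ∎

## §2. The exact range of the remainder

**Theorem 2.** *Fix $t\in(0,1)$. Consider the triples $(N(q),T(q),P(q)-A(q))$ arising from all vectors $q$ and all configurations with $t_1=\dots=t_m=t$. The closure of the set of these triples consists exactly of the points $(x_1,x_2,x_3)$ such that $x_1,x_2\ge0$ and*

$$-\min_{a_0\le a\le1}\Big\{ax_1+\Big(\frac2a-1\Big)x_2\Big\}\le x_3\le x_2+2\sqrt{2x_1x_2}.\tag{17}$$

*It suffices to use sets $B$ that are finite unions of disjoint disks.*

To approach equality in (10), we need configurations in which $h$ has a prescribed form in the domains $D_l$ and relatively little energy elsewhere.

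**Lemma 4.** *Let $0<\xi<1$, let $\lambda\ne0$ be real with $|1+2\lambda|\xi\ne1$, and put $\chi(w)=-2\log|1-\xi w|$. In $B=U$ one can choose disjoint domains $D_1,\dots,D_m$, maps $\varphi_l$, and a vector $q$ with $q_m=1$ and with $Q=\sum_{l<m}q_l^2$ arbitrarily large, so that:*

(i) *$h-h(z_l)=\lambda q_l\,\chi\circ\varphi_l$ in $D_l$ for $l<m$, and $h$ is constant in $D_m$;*

(ii) *the Dirichlet integral of $h$ over $U\setminus\bigcup D_l$ is less than $1$.*

*Proof.* Put $w_0=\operatorname{sign}\lambda$ and consider the multivalued function

$$F(w)=-\log\Big(-\frac w{w_0}\Big)-2\lambda\log\frac{1-\xi w}{1-\xi w_0}.$$

We have

$$\operatorname{Re}F=-\log|w|+\lambda(\chi(w)-\chi(w_0)),\qquad wF'(w)=-\frac{1-(1+2\lambda)\xi w}{1-\xi w}.$$

In particular, $F'\ne0$ on $\partial U$. For $|\theta|\le\pi$, set $w(\theta)=-w_0e^{i\theta}$ and

$$\beta(\theta)=F(w(\theta))=-i\theta-2\lambda\log\frac{1+\xi w_0e^{i\theta}}{1-\xi w_0},$$

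with the principal logarithm. The real part of $\beta$ is even and strictly increases on $[0,\pi]$ to the value $0$. The imaginary part is odd and is negative on $(0,\pi]$. Thus $\beta$ is a Jordan arc running from $\pi i$ to $-\pi i$ through the left half-plane. The arcs $\beta$ and $-\beta$ bound a Jordan domain $\Lambda$, which lies to the left of each of them.

On the disk $|z|<1$ use the local coordinate $\zeta=-\log z$, and put $u=\operatorname{Re}\zeta$. For large $R$, consider the rectangle

$$0<\operatorname{Re}\zeta<R,\qquad0<\operatorname{Im}\zeta<2\pi.\tag{18}$$

By the Vitali covering theorem, it contains finitely many disjoint sets $c+p\overline\Lambda$, $p>0$, that leave an area less than $1$ uncovered.

Remove each domain $c+p\Lambda$ and attach two copies of $\overline U$ in its place. The point $w(\theta)$ of the first copy is identified with $c+p\beta(\theta)$, and that of the second with $c-p\beta(\theta)$. The tips $c\pm\pi ip$ thereby become a single point $O$. Topologically, this operation contracts the segment between the tips to a point, so the surface remains an open disk.

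The function $F$ locally maps the inner side of $\partial U$ to the left side of $\beta$. Hence the functions $c\pm pF$ continue the coordinate $\zeta$ across the seams and define a conformal structure away from $O$.

A neighborhood of $O$ consists of four sectors, one at each tip and one in each attached disk. On these sectors, the respective functions

$$\zeta-(c+\pi ip),\qquad\zeta-(c-\pi ip),\qquad\pm p\,(F(w)-F(w_0))$$

agree along common sides. They form a nonconstant holomorphic function in a punctured neighborhood of $O$, and this function tends to zero at $O$. Such a function cannot tend to zero along a whole boundary circle of an annulus. Therefore this end is conformally a puncture, and the conformal structure extends to $O$.

The resulting Riemann surface is simply connected and is unchanged near $|z|=1$. By the uniformization theorem, we may identify it with $U$.

Let $D_l$, $l<m$, be the attached open disks, with $\varphi_l=w$ and $q_l=\pm p$. Let $D_m$ be the original disk $|z|<e^{-R}$, with $\varphi_m=e^Rz$ and $q_m=1$. Extend $u$ to the attached disks as $\operatorname{Re}(c\pm pF)$. Then $u$ is harmonic except for logarithmic poles of strengths $q_l$ at the points $z_l$, and it tends to zero at the boundary. Hence $u=\sum q_lg(\cdot,z_l)$.

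In $D_l$ we have $h=u+q_l\log|\varphi_l|$, which gives (i). Almost everywhere outside these domains, $h=\operatorname{Re}\zeta$, so the integral in (ii) equals the uncovered area. Finally, $Q=2\sum p^2\ge2(2\pi R-1)/\operatorname{area}\Lambda$, which tends to infinity with $R$. ∎

*Proof of Theorem 2.* All triples satisfy (17) by Theorem 1. Let $\mathcal K$ be the closure of the set of triples for which $B$ is a finite union of disjoint disks. Triples add when two configurations are translated apart and united, and they are homogeneous in $q$. Thus $\mathcal K$ is a closed convex cone. We shall show that it contains

$$(2\lambda^2,1,1+4\lambda)\quad(\lambda\ne0),\qquad(0,1,-1),\qquad(1,0,-a_0).\tag{19}$$

This suffices. In the section $x_2=1$ of (17), the upper boundary is the closure of the first family with $\lambda>0$. The lower boundary consists of the segment from $(0,1,-1)$ to $(2,1,-3)$, the first family with $-1/a_0\le\lambda\le-1$, and a ray in the direction $(1,0,-a_0)$. The remaining points are obtained by convexity, homogeneity, and closure.

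For the first family, apply Lemma 4 with $\xi<t$, and choose

$$\varphi_l(E_l)=\{|w-\xi|\le t-\xi\}\quad(l<m),\qquad\varphi_m(E_m)=\{|w|\le t\}.$$

For $l<m$ we have $\hat\omega_l(k)=\xi^k$, $k\ge1$, and $s(\omega_l)=\tau(\xi)$. Also, $\frac1{2\pi}\iint_U|\nabla\chi|^2dxdy=2\tau(\xi)$. Hence, as $Q\to\infty$,

$$N(q)=2\lambda^2\tau(\xi)Q+O(1),\qquad T(q)=\tau(t)(Q+1).\tag{20}$$

If $s(\cdot,\cdot)$ denotes the bilinear form associated with $s$, then (12) gives

$$(h,e)=2\lambda\sum_{l<m}q_l\,s(\omega_l,\sigma_l).$$

Taking all $\eta_l=0$ in (13) and (14), we get

$$P(q)-A(q)\le(1+4\lambda)\tau(\xi)Q.\tag{21}$$

For the opposite estimate, substitute $\|e\|^2\ge2(h,e)/\lambda-N(q)/\lambda^2$ into (14), and discard the nonnegative term $I(\eta_m)-s(\eta_m)$. This yields

$$G_B(\sigma)-A(q)\ge(4\lambda+3)\tau(\xi)Q-\frac{N(q)}{\lambda^2}+\sum_{l<m}\big\{I(\eta_l)-s(\eta_l)+2(2\lambda+1)q_l\,s(\omega_l,\eta_l)\big\}.$$

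An automorphism of $U$ takes the disk $|w-\xi|\le t-\xi$ to a disk $|w|\le\rho$, where $\rho\to0$ as $\xi\to t$. It preserves $I$ and $s$ on charges of zero mass, since it changes each kernel by a sum of functions of one variable. By Lemma 3, $I(\eta_l)-s(\eta_l)\ge(\rho^{-2}-1)s(\eta_l)$. The Cauchy–Schwarz inequality and (20) now give

$$P(q)-A(q)\ge\Big(1+4\lambda-\frac{\rho^2(2\lambda+1)^2}{1-\rho^2}\Big)\tau(\xi)Q+O(1).$$

Divide the triple by $T(q)$, and let $Q\to\infty$ and then $\xi\to t$. We obtain the first point in (19).

For the second point, take $B=D_1=U$, $\varphi_1(w)=w$, $q=1$, and $E_1=\{|w-\xi|\le t-\xi\}$. Here $h=e=0$, so (10) and (14) give $-\tau(t)\le P(q)-A(q)\le-\tau(\xi)$. It remains to let $\xi\to t$.

For the third point, take $B=U$, $D_m=\{|z|<e^{-R}\}$, $\varphi_m=e^Rz$, and $q_m=1$. Pack the rectangle (18), up to an area less than $1$, with disjoint disks $D_l=\{|\zeta-c_l|<p_l\}$, $l<m$. For these, put $\varphi_l=(\zeta-c_l)/p_l$ and $q_l=0$. Let all the plates be circular. Then $N(q)=R$, $T(q)=\tau(t)$, and $h=\operatorname{Re}\zeta$ in the rectangle.

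Choose $\eta_m=0$. For $l<m$, let $d\eta_l=(\pi t)^{-1}y_l\cos\theta\,d\theta$ on $|w|=t$, where $y_l=-a_0p_l/2$. Then $I(\eta_l)=y_l^2/t^2$, $s(\eta_l)=y_l^2$, and $(h,e)=\sum p_ly_l$. By (11), (13), and (14),

$$-a_0R\le P(q)-A(q)\le-\frac{a_0}2\sum_{l<m}p_l^2\le-a_0(R-1).\tag{22}$$

Dividing the triple by $R\to\infty$, we obtain the last point in (19). ∎

## §3. An application to the asymptotics of the module

The form $A$ is positive definite. Denote its matrix by $\mathbf A$, and put

$$|C|_0=\frac1{2\pi}\min\{A(q):\langle q,\delta\rangle=1\}=\frac1{2\pi\langle\mathbf A^{-1}\delta,\delta\rangle}.$$

In the following theorem, the set $B$, the potentials, and the number, positions, and shapes of the plates may all vary with $t$.

**Theorem 3.** *Let $\varepsilon=\tau(t)/\log(1/t)$ and $\alpha_\pm=\frac12\big(\sqrt{\varepsilon^2+8\varepsilon}\pm\varepsilon\big)$. For every configuration and every $\delta\ne0$,*

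$$1-\alpha_-\le\frac{|C|}{|C|_0}\le1+\alpha_+.\tag{23}$$

*The supremum $\Theta(t)$ of $\big||C|/|C|_0-1\big|$ over all configurations and all $\delta\ne0$ satisfies*

$$\Theta(t)\sim t\sqrt{\frac2{\log(1/t)}},\qquad t\to0.\tag{24}$$

*For circular plates,*

$$\frac{1-t^2}{1+t^2}\le\frac{|C|}{|C|_0}\le1,\tag{25}$$

*and both constants in (25) are sharp for every $t\in(0,1)$.*

*Proof.* Since $L_l\ge\log(1/t)$, we have $T\le\varepsilon(A-N)$. The numbers $\alpha_\pm$ satisfy $(2/\alpha_\pm\pm1)\varepsilon=\alpha_\pm$. Hence (10) gives

$$P-A\le\alpha_+N+\Big(\frac2{\alpha_+}+1\Big)T\le\alpha_+A.$$

The increasing function $a^2/(2-a)$, $0<a<2$, equals $\varepsilon$ at $\alpha_-$. At $a_0$ it equals $a_0t^2\le2t^4\le t^2/\log(1/t)\le\varepsilon$. Thus $\alpha_-\ge a_0$. If $\alpha_-\le1$, then (10) with $a=\alpha_-$ gives $P\ge(1-\alpha_-)A$. If $\alpha_->1$, this inequality is trivial. Lemma 1 now yields (23). In the same way, (25) follows from (11) and $N\le A$.

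For sharpness, observe that the choice $\delta=\mathbf Aq$ gives $|C|/|C|_0\le P(q)/A(q)$ by Lemma 1. In example (22), $A(q)=R+\log(1/t)$, so this ratio tends to $1-a_0=(1-t^2)/(1+t^2)$. The upper bound in (25) is attained when $B=D_1$.

Finally, fix $\kappa\in(0,1)$. Use example (20), (21) with $\xi=\kappa t$ and with $\lambda<0$ defined by $2\lambda^2\tau(\xi)=\log(1/t)$. For small $t$ we have $|1+2\lambda|\xi>1$, so Lemma 4 applies. Letting $Q\to\infty$, we obtain

$$\Theta(t)\ge\frac{(4|\lambda|-1)\tau(\xi)}{2\log(1/t)-\log(1-\kappa)}\sim\kappa t\sqrt{\frac2{\log(1/t)}}.$$

Since $\kappa$ is arbitrary and $\alpha_\pm\sim t\sqrt{2/\log(1/t)}$, relation (24) follows. ∎

We do not claim that the constants in (23) are optimal for fixed $t$. If the set $B$ and the points are fixed, as in (1), then the absolute error is also small.

**Theorem 4.** *Fix $B$, distinct points $z_l\in B$, and numbers $\delta_l\ne0$. Let $E_l$ be any compact sets of positive capacity in the closed disks of radius $d$ about $z_l$, and let $\mathbf A$ be the matrix of (9). Then*

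$$|C|=\frac1{2\pi\langle\mathbf A^{-1}\delta,\delta\rangle}+O(d),\qquad d\to0,\tag{26}$$

*uniformly in the plates. If each $z_l$ is the centroid of the equilibrium measure of $E_l$, then the remainder is $O(d^2)$. Neither order can be improved.*

*Proof.* Take disjoint round disks $D_l\subset B$ of a fixed radius $\rho$ about the points $z_l$, and put $t_l=t=d/\rho\le1/2$. The form $N$ is then fixed. By (10) with $a=t$,

$$|P(q)-A(q)|\le ct|q|^2,\tag{27}$$

where $c$ is independent of $t$ and the plates. Let $L_j=\min_lL_l$. Since $A(q)\ge L_j|q|^2$, Lemma 1 shows that $\big||C|-|C|_0\big|\le ct|C|_0/L_j$. Testing the definition of $|C|_0$ with a multiple of the $j$th coordinate vector gives $|C|_0=O(L_j)$. This proves (26).

Under the centroid condition, $\hat\omega_l(1)=0$, so $s(\omega_l)\le t^4$. Consequently,

$$S_0\le t^4|q|^2,\qquad S\le2t^4|q|^2+2t^2\sum_lI(\eta_l).$$

Now (15) and (16), with $a=4t^2$, give (27) with $t^2$ in place of $t$. The rest of the argument is unchanged.

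For $B=U$, $\delta_1=1$, and the single plate $|z-x|\le b$ with real $x$, the classical formula $\cosh(2\pi|C|)=(1+b^2-x^2)/(2b)$ gives

$$2\pi|C|=\log\frac{1-x^2}b-\frac{x^2b^2}{(1-x^2)^2}+O(b^4).$$

Take $z_1=1/2$. The choice $x=1/2+d/2$, $b=d/2$ gives a remainder of exact order $d$, and the choice $x=1/2$, $b=d$ gives one of exact order $d^2$. ∎

Let us apply Theorem 4 to the condenser in (1). In this case $\mathbf A=V\log(1/r)+W$, where $V=\operatorname{diag}(\nu_l)$, $W_{ll}=\log(r(B,z_l)/\mu_l)$, and $W_{jl}=g(z_j,z_l)$ for $j\ne l$. Put $\beta_k=\langle(V^{-1}W)^kV^{-1}\delta,\delta\rangle$, so that $\beta_0=1/\nu$. We obtain

$$|C(r)|=\frac1{2\pi}\Big(\sum_{k\ge0}\frac{(-1)^k\beta_k}{(\log(1/r))^{k+1}}\Big)^{-1}+O\big(r^{2\min\nu_l}\big),$$

and the series converges for small $r$. The expansion begins with

$$2\pi|C(r)|=\nu\log\frac1r+\nu^2\beta_1+\frac{\nu^3\beta_1^2-\nu^2\beta_2}{\log(1/r)}+\cdots,$$

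whose first two terms are those of (1).
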